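\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Full entropy without physical-like behaviour]
{A short proof that irregular points without physical-like behaviour
have full entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catsigeras, Tian and Vargas proved that, for a class of $C^1$
diffeomorphisms with dominated splitting and the $g$-almost product property,
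the irregular points without physical-like behaviour have full topological
entropy. We give a short self-contained proof. Overwriting an arbitrary orbit
on a set of times of small density produces such a point, and a counting
argument shows that any set reached in this way from every orbit has full
entropy. The theory of saturated sets is not used, and the hypothesis of
asymptotic entropy-expansiveness is not needed.
\end{abstract}

\maketitle

\section{Introduction}

A $C^1$ dynamical system may have no physical measure, but it always has
\emph{physical-like} measures. They form the smallest compact set $\cO_f$ of
probabilities that attracts the time averages of Lebesgue-almost every orbit
\cite{CE}. At the opposite extreme from those orbits lies the set $\Gamma_f$
of points \emph{without physical-like behaviour}, whose time averages
accumulate on no measure of $\cO_f$. This set is Lebesgue-null, so it is
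natural to measure it instead by Bowen's topological entropy \cite{Bowen}.

The set $I_f$ of \emph{irregular} points, whose time averages diverge, has
full topological entropy in many hyperbolic systems \cite{BS} and, when it is
nonempty, under almost specification \cite{Th}. Catsigeras, Tian and Vargas
\cite{CTV} showed that even $I_f\cap\Gamma_f$ can have full entropy. Our
purpose is to give a simple proof of their theorem, in the following form.

\begin{main}\label{thmA}
Let $f$ be a $C^1$ diffeomorphism of a compact Riemannian manifold $M$, with a
dominated splitting $TM=E\oplus F$. Suppose that:
\begin{enumerate}
\item for each physical-like measure $\mu$, the Lyapunov exponents of
$\mu$-almost every point are $\le 0$ along $E$ and $\ge 0$ along $F$;
\item $f$ has the $g$-almost product property;
\item Pesin Entropy Formula fails for some invariant probability measure.
\end{enumerate}
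Then $h_{top}(f,I_f\cap\Gamma_f)=h_{top}(f)$.
\end{main}

This contains Theorem A of \cite{CTV}, which also assumes asymptotic
entropy-expansiveness, and its generalization \cite[Theorem 4.1]{CTV}, which
assumes uniform separation instead. We deduce it from a $C^0$ statement. Here
$p\omega_f(y)$ is the set of limit measures of the time averages of $y$, and
$I_f^\varphi$ is the set of points where the Birkhoff averages of $\varphi$
diverge.

\begin{main}\label{thmB}
Let $f$ be a continuous map of a compact metric space $M$ with the $g$-almost
product property. Let $\nu_0,\nu_1$ be ergodic measures and let $\varphi$ be a
continuous function with $\int\varphi\,d\nu_0\ne\int\varphi\,d\nu_1$. Then the
set
\[
Z(\nu_0,\varphi):=\{y\in I_f^\varphi:\ \exists\, c>0 \text{ such that }
\mu\ge c\,\nu_0 \text{ for all } \mu\in p\omega_f(y)\}
\]
has full topological entropy.
\end{main}

The proof in \cite{CTV} selects a segment of measures of large entropy, and
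then invokes three substantial results: the formula of Pfister and Sullivan
for the entropy of saturated sets \cite[Theorem 1.1]{PS}, their theorem on
uniform separation \cite[Theorem 3.1]{PS}, and the entropy inequality for
physical-like measures of Catsigeras, Cerminara and Enrich
\cite[Theorem 1]{CCE}. We dispense with the first two and prove the third in
about a page.

The idea is to take an \emph{arbitrary} orbit and overwrite it on a geometric
sequence of windows of small density, using in turn a generic orbit of $\nu_0$
and one of $\nu_1$. Whatever happens outside the windows, the new point lies
in $Z(\nu_0,\varphi)$. So this set is dense for the Besicovitch pseudometric,
and every set that is dense in this sense has full entropy. Since the
statistics of the original orbit never have to be controlled, we need no
measure of large entropy, no separated sets of generic points, no Cantor set
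and no mass distribution. The only results quoted in the proofs are Bowen's
identity $h_{top}(f,M)=h_{top}(f)$, Ruelle's inequality, and textbook ergodic
theory.

Several ingredients have precedents. The observation that a portion of one
bad measure spoils Pesin Formula is taken from \cite{CTV}. The count of
Hamming balls in Lemma \ref{lemDense} is classical. It underlies the
insensitivity of entropy to mistakes and to averaging of the metric
\cite{Th,CHZ}, and the Besicovitch continuity of effective dimension
\cite{GMSW}. Tracing in the Besicovitch pseudometric is developed in
\cite{KKO,KLO}, and prescribing digits on geometric windows is a known way of
producing non-normal numbers \cite{APT}. Lemma \ref{lemVolume} is a $C^1$
volume lemma in the tradition of \cite{BR,Mane}. Lemma \ref{lemPesin} is
\cite[Theorem 1]{CCE}; we follow the scheme of \cite{CCE} and
\cite[Appendix A]{CYZ}, with an estimate on secant vectors in place of
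iterated foliations. Our contribution is the reduction of the theorem to
Besicovitch density, together with the short proof of that density.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{secDef} fixes the definitions. Section \ref{secLem} proves two
topological lemmas and two differentiable ones. Section \ref{secEnd} deduces
the theorems and records two by-products.

\section{Definitions}\label{secDef}

Let $f$ be a continuous map of a compact metric space $(M,d)$. We write $\cP$
for the space of Borel probabilities with the weak$^*$ topology and $\cP_f$
for the invariant ones. Intervals of times are intervals of integers.
Manifolds have no boundary, and $\Leb$ is the Riemannian volume.

\subsection{Time averages and physical-like measures}

Put $\Upsilon_n(x):=\frac1n\sum_{j<n}\delta_{f^jx}$, and let
$p\omega_f(x)\subset\cP_f$ be the set of limit points of this sequence. For
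$\varphi\in C^0(M,\mathbb R)$, let $I_f^\varphi$ be the set of $x$ for which
$\int\varphi\,d\Upsilon_n(x)$ diverges. The \emph{irregular set} is
$I_f:=\bigcup_\varphi I^\varphi_f$. By Birkhoff's theorem, each ergodic $\nu$
has a \emph{generic point}, that is, a point $p$ with $\Upsilon_n(p)\to\nu$.

\begin{Def}
When $M$ is a manifold, $\mu\in\cP_f$ is \emph{physical-like} if
\[
\Leb\{x:\ p\omega_f(x)\cap U\neq\emptyset\}>0
\]
for every open neighbourhood $U$ of $\mu$ in $\cP$. These measures form the
set $\cO_f$, and $\Gamma_f:=\{x:\ p\omega_f(x)\cap\cO_f=\emptyset\}$.
\end{Def}

\subsection{Topological definitions}

Let $B_n(x,\eps):=\{y:\ d(f^jx,f^jy)<\eps \text{ for } 0\le j<n\}$.

\begin{Def}[Entropy of a subset]
For $Z\subset M$, let $h(Z,\eps)$ be the infimum of the $s>0$ with the
following property: for every $N$, the set $Z$ has a countable cover by balls
$B_{n_i}(x_i,\eps)$ with $n_i\ge N$ and $\sum_i e^{-sn_i}<2^{-N}$. This number
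does not decrease as $\eps$ decreases, and
$h_{top}(f,Z):=\lim_{\eps\to0}h(Z,\eps)$.
\end{Def}

This is the usual metric form of Bowen's definition. It is monotone in $Z$,
and $h_{top}(f,M)=h_{top}(f)$ \cite[Proposition 1]{Bowen}. We say that $Z$ has
\emph{full entropy} if $h_{top}(f,Z)=h_{top}(f)$.

\begin{Def}[Besicovitch density]
A set $Z$ is \emph{Besicovitch-dense} if $\inf_{y\in Z}D(x,y)=0$ for all
$x\in M$, where
\[
D(x,y):=\limsup_{n\to\infty}\frac1n\sum_{j<n}d(f^jx,f^jy).
\]
\end{Def}

\begin{Def}[$g$-almost product property \cite{PS}]\label{defAPP}
Let $g:\mathbb N\to\mathbb N$ satisfy $g(n)/n\to0$. We require a function
$m:(0,\infty)\to\mathbb N^+$ with the following property. Given finitely many
points $x_i$, numbers $\eps_i>0$ and integers $n_i\ge m(\eps_i)$, put
$N_i:=n_1+\dots+n_{i-1}$. Then there is $y\in M$ such that, for each $i$,
\[
d(f^{N_i+j}y,f^jx_i)\le\eps_i
\quad\text{for all but at most $g(n_i)$ times } j\in[0,n_i).
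\]
\end{Def}

For each $i$ this is a closed condition on $y$. By compactness, the property
therefore holds for infinite sequences $(x_i,\eps_i,n_i)_{i\ge1}$ too.

\subsection{Dominated splitting and Pesin Entropy Formula}
\label{subPesin}

Let $f$ be a $C^1$ diffeomorphism. A continuous $Df$-invariant splitting
$TM=E\oplus F$ into nonzero bundles is \emph{dominated} if, for some
$\sigma>1$,
\[
\|Df|_{E(x)}\|\,\|(Df|_{F(x)})^{-1}\|\le\sigma^{-1}
\qquad\text{for all } x\in M.
\]
This is the definition used in \cite{CTV}; the one involving iterates reduces
to it by a change of metric \cite{Gour}. We put
\[
\psi(x):=\log\big|\det Df|_{F(x)}\big|,\qquad
S_n\psi:=\sum_{j<n}\psi\circ f^j .
\]
By Oseledets' theorem, for $\mu\in\cP_f$ the number $\int\psi\,d\mu$ is the
integral of the sum of the Lyapunov exponents along $F$.

Let $\chi_i(x)$ be all the Lyapunov exponents, counted with multiplicity, and
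set
\[
R(\mu):=\int\sum_i\max\{\chi_i,0\}\,d\mu-h_\mu(f),\qquad \mu\in\cP_f .
\]
Ruelle's inequality \cite{Ru} says that $R\ge0$. \emph{Pesin Entropy Formula}
is the equality $R(\mu)=0$. The function $R$ is affine, and $R(\mu)$ is the
average of $R$ over the ergodic components of $\mu$, because metric entropy
has these two properties \cite[Theorems 8.1 and 8.4]{Wa}.

\section{The key lemmas}\label{secLem}

\subsection{The topological lemmas}

Here $f$ is a continuous map of a compact metric space.

\begin{Lem}\label{lemDense}
Every Besicovitch-dense set $Z$ has full entropy.
\end{Lem}

\begin{proof}
We may assume that $h_{top}(f,Z)<\infty$. Fix $s>h_{top}(f,Z)$ and
$\eps,\eta>0$. Partition $M$ into finitely many cells of diameter $<\eps$, say
$L$ of them. Choose $\delta\in(0,1)$ so small that
$\delta^{-\delta}(1+\delta L)\le e^\eta$, and define
\[
H_n(z):=\{x:\ d(f^jx,f^jz)\ge2\eps
\text{ for at most $\delta n$ times } j<n\}.
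\]
Classify the points of $H_n(z)$ by their set of exceptional times and by the
cells that they visit at those times. Two points in one class stay at distance
$<4\eps$ at all times $j<n$. The number of classes is at most
\[
\sum_{r\le\delta n}\binom nr L^r
\le\delta^{-\delta n}\sum_{r\le n}\binom nr(\delta L)^r
=\delta^{-\delta n}(1+\delta L)^n\le e^{\eta n}.
\]
So $H_n(z)$ is covered by at most $e^{\eta n}$ balls $B_n(\cdot,4\eps)$.

Since $s>h(Z,\eps)$, we can merge the covers of $Z$ given by $N=1,2,\dots$
into one family $B_{n_i}(z_i,\eps)$ with $\sum_ie^{-sn_i}<\infty$. Each point
of $Z$ lies in members of this family with $n_i$ arbitrarily large.

Given $x\in M$, take $y\in Z$ with $D(x,y)<\delta\eps$. For all large $n$
there are at most $\delta n$ times $j<n$ with $d(f^jx,f^jy)\ge\eps$. For such
$n$, if $y\in B_n(z,\eps)$ then $x\in H_n(z)$. Hence, for every $N$, the sets
$H_{n_i}(z_i)$ with $n_i\ge N$ cover $M$. They yield a cover of $M$ by balls
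$B_{n_i}(\cdot,4\eps)$ whose total weight, for the exponent $s+\eta$, is at
most
\[
\sum_{n_i\ge N}e^{\eta n_i}e^{-(s+\eta)n_i}
=\sum_{n_i\ge N}e^{-sn_i}\longrightarrow0\qquad(N\to\infty).
\]
Thus $h(M,4\eps)\le s+\eta$. Now let $\eps,\eta\to0$ and $s\to h_{top}(f,Z)$.
\end{proof}

\begin{Lem}\label{lemOverwrite}
Under the hypotheses of Theorem \ref{thmB}, the set $Z(\nu_0,\varphi)$ is
Besicovitch-dense.
\end{Lem}

\begin{proof}
Fix $x\in M$ and an integer $a\ge2$. Let $p_0,p_1$ be generic points of
$\nu_0,\nu_1$. For $k\ge0$ put $\ell_k:=2^km(1)$ and consider the disjoint
\emph{windows} $W_k:=[a\ell_k,(a+1)\ell_k)$. Overwrite the orbit of $x$ on
them:
\[
z_j:=\begin{cases}
f^{\,j-a\ell_k}(p_{k\bmod 2})&\text{if } j\in W_k,\\
f^j(x)&\text{if $j$ lies in no window.}
\end{cases}
\]

\emph{Tracing.} The windows and the gaps between them divide $[0,\infty)$ into
intervals $[N_i,N_{i+1})$, on each of which $(z_j)$ is a piece of orbit. Their
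lengths $n_i$ are at least $m(1)$ and tend to infinity, so we can choose
$\eps_i\to0$ with $n_i\ge m(\eps_i)$. Definition \ref{defAPP} gives a point
$y$ for which the sum of $d(f^jy,z_j)$ over the $i$-th interval is at most
$n_i\eps_i+g(n_i)\diam M=o(n_i)$. Since $N_{i+1}\le2N_i$ for $i\ge2$, it
follows that
\begin{equation}\label{eqTrace}
\sum_{j<n}d(f^jy,z_j)=o(n).
\end{equation}

\emph{The point $y$ is close to $x$.} The windows that meet $[0,n)$ have
$\ell_k<n/a$, so their total length is less than $2n/a$. By \eqref{eqTrace},
$D(x,y)\le 2\diam(M)/a$. As $a$ is arbitrary, it only remains to check that
$y\in Z(\nu_0,\varphi)$.

\emph{The point $y$ is irregular.} The time average of $y$ over $W_k$ is
\[
\omega_k:=\frac1{\ell_k}\sum_{j\in W_k}\delta_{f^jy}
=(a+1)\Upsilon_{(a+1)\ell_k}(y)-a\Upsilon_{a\ell_k}(y).
\]
By \eqref{eqTrace}, $\sum_{j\in W_k}d(f^jy,z_j)=o(\ell_k)$. Testing on
Lipschitz functions, we get $\omega_{2k}\to\nu_0$ and $\omega_{2k+1}\to\nu_1$.
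So $\int\varphi\,d\omega_k$ diverges. By the displayed identity,
$\int\varphi\,d\Upsilon_n(y)$ diverges as well.

\emph{Its limit measures dominate a multiple of $\nu_0$.} For large $n$, let
$k$ be the largest even integer with $(a+1)\ell_k\le n$. Then
$n<4(a+1)\ell_k$, whence
\[
\Upsilon_n(y)\ge\frac{\ell_k}{n}\,\omega_k\ge\frac{\omega_k}{4(a+1)} .
\]
Passing to the limit, $\mu\ge\nu_0/(4(a+1))$ for all $\mu\in p\omega_f(y)$.
\end{proof}

\subsection{The differentiable lemmas}

Here $f$ is a $C^1$ diffeomorphism with a dominated splitting $TM=E\oplus F$.

\begin{Lem}\label{lemVolume}
For each $\eta>0$ there are $\eps,C>0$ such that
\[
\Leb B_n(x,\eps)\le Ce^{n\eta-S_n\psi(x)}
\qquad\text{for all } x\in M,\ n\ge1 .
\]
\end{Lem}

\begin{proof}
Decompose tangent vectors as $v=v^E+v^F$. The norm
$|v|:=\max\{\|v^E\|,\|v^F\|\}$ is uniformly equivalent to the Riemannian one.
Put
\[
x_j:=f^jx,\quad f_j:=\exp_{x_{j+1}}^{-1}\circ f\circ\exp_{x_j},\quad
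L_j:=Df|_{F(x_j)},\quad \lambda_j:=\|L_j^{-1}\|^{-1}.
\]
The $\lambda_j$ are uniformly bounded away from $0$, and
$\|Df|_{E(x_j)}\|\le\lambda_j/\sigma$. Fix $\theta>0$ with
$\sigma^{-1}+\theta\le1-\theta$ and $(1-\theta)^{-\dim F}\le e^\eta$. By the
uniform continuity of $Df$ and the mean value inequality, there is $\eps>0$,
independent of $x$ and $j$, with the following property. The map $f_j$ sends
the $\eps$-ball of $T_{x_j}M$ into the unit ball, and for $u,v$ in the
$\eps$-ball the vectors $w:=u-v$ and $\tilde w:=f_j(u)-f_j(v)$ satisfy
\[
|\tilde w-Df_{x_j}w|\le\theta\lambda_j|w| .
\]
If $w$ lies in the cone $\{\|w^E\|\le\|w^F\|\}$, this gives
\begin{equation}\label{eqCone}
\|L_j^{-1}\tilde w^F\|\ge(1-\theta)\|w^F\|,\qquad
\|\tilde w^E\|\le(\sigma^{-1}+\theta)\lambda_j\|w^F\| .
\end{equation}
As $\|\tilde w^F\|\ge\lambda_j\|L_j^{-1}\tilde w^F\|$, the vector $\tilde w$
lies in the cone too.

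For $\xi\in E(x)$, consider the slice
$X_0:=(\xi+F(x))\cap\exp_x^{-1}B_n(x,\eps)$ and its images
$X_{j+1}:=f_j(X_j)$, $0\le j<n$. For $j<n$ the set $X_j$ lies in the
$\eps$-ball. By induction, the difference of any two of its points lies in the
cone. Let $P_j:=\{u^F:u\in X_j\}\subset F(x_j)$. By the first inequality in
\eqref{eqCone}, the rule
\[
L_j^{-1}\big(f_j(u)^F\big)\longmapsto u^F\qquad(u\in X_j)
\]
is a well defined $(1-\theta)^{-1}$-Lipschitz map from $L_j^{-1}P_{j+1}$ onto
$P_j$. For the $(\dim F)$-dimensional volume we therefore have
\[
\vol P_j\le(1-\theta)^{-\dim F}\vol(L_j^{-1}P_{j+1})
\le e^{\eta-\psi(x_j)}\vol P_{j+1}.
\]
Hence $\vol X_0=\vol P_0\le e^{n\eta-S_n\psi(x)}\vol P_n$, and $\vol P_n$ is
uniformly bounded. The slice is empty unless $\xi$ lies in a ball of uniform
radius. Fubini's theorem in $\xi$ ends the proof, since the Jacobian of
$\exp_x$ on the $\eps$-ball is uniformly bounded.
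\end{proof}

\begin{Lem}\label{lemPesin}
Every physical-like measure $\mu$ satisfies $h_\mu(f)\ge\int\psi\,d\mu$.
\end{Lem}

\begin{proof}
Let $\mu\in\cP_f$ satisfy $4\eta:=\int\psi\,d\mu-h_\mu(f)>0$. We show that
$\mu\notin\cO_f$. Take $\eps,C$ from Lemma \ref{lemVolume}, and a finite Borel
partition $\cQ$ whose atoms have diameter $<\eps$ and $\mu$-null boundary.
Write $\cQ^k:=\bigvee_{j<k}f^{-j}\cQ$, and fix $k$ with
$H_\mu(\cQ^k)<k(h_\mu(f)+\eta)$. The function $\rho\mapsto H_\rho(\cQ^k)$ is
continuous at $\mu$. So $\mu$ has a convex open neighbourhood $U\subset\cP$ on
which
\[
H_\rho(\cQ^k)<k(h_\mu(f)+\eta),\qquad
\int\psi\,d\rho>\int\psi\,d\mu-\eta .
\]

We estimate the volume of $A_n:=\{x:\Upsilon_n(x)\in U\}$, which we may assume
nonempty. Let $T\subset A_n$ contain exactly one point from each atom of
$\cQ^n$ that meets $A_n$, and let $\tau$ be the uniform probability on $T$. By
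convexity,
\[
\rho:=\frac1n\sum_{j<n}f^j_*\tau=\frac1{\#T}\sum_{x\in T}\Upsilon_n(x)\in U.
\]
We bound $\#T$ by Misiurewicz's averaging argument (cf.\ the proof of
\cite[Theorem 8.6]{Wa}). For each residue $r$ modulo $k$, the interval $[0,n)$
is covered by $[0,k)$ and the intervals $[j,j+k)$ with $0\le j<n$,
$j\equiv r$. Hence
\[
\log\#T=H_\tau(\cQ^n)\le k\log\#\cQ
+\sum_{0\le j<n,\ j\equiv r}H_{f^j_*\tau}(\cQ^k).
\]
Averaging over $r$ and using the concavity of entropy in the measure, we get
\[
\log\#T\le k\log\#\cQ+\frac nkH_\rho(\cQ^k)
\le k\log\#\cQ+n(h_\mu(f)+\eta).
\]
The balls $B_n(x,\eps)$, $x\in T$, cover $A_n$, and their centres satisfy
$S_n\psi(x)>n(\int\psi\,d\mu-\eta)$. By Lemma \ref{lemVolume},
\[
\Leb A_n\le C(\#\cQ)^k e^{n(h_\mu(f)-\int\psi\,d\mu+3\eta)}
=C(\#\cQ)^ke^{-n\eta}.
\]
By the Borel--Cantelli lemma, Lebesgue-almost every $x$ lies in only finitely
many $A_n$, and so has $p\omega_f(x)\cap U=\emptyset$. Thus $\mu\notin\cO_f$.
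\end{proof}

\section{End of the proofs}\label{secEnd}

\subsection{End of the proof of Theorem \ref{thmB}}
The set $Z(\nu_0,\varphi)$ is Besicovitch-dense by Lemma \ref{lemOverwrite},
so it has full entropy by Lemma \ref{lemDense}. \qed

\subsection{End of the proof of Theorem \ref{thmA}}
Let $R\ge0$ be the affine function of Subsection \ref{subPesin}. For
$\mu\in\cO_f$, hypothesis (1) gives $R(\mu)=\int\psi\,d\mu-h_\mu(f)$. Hence,
by Lemma \ref{lemPesin},
\begin{equation}\label{eqR}
R=0\quad\text{on }\cO_f .
\end{equation}
By hypothesis (3) and the ergodic decomposition, some ergodic $\nu_0$ has
$R(\nu_0)>0$. There is a second ergodic measure $\nu_1\neq\nu_0$. Otherwise we
would have $p\omega_f(x)=\{\nu_0\}$ for every $x$, so $\nu_0\in\cO_f$,
contradicting \eqref{eqR}. Choose a continuous $\varphi$ with
$\int\varphi\,d\nu_0\neq\int\varphi\,d\nu_1$.

Let $y\in Z(\nu_0,\varphi)$ and $\mu\in p\omega_f(y)$. Then $\mu\ge c\nu_0$
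for some $c\in(0,1)$, so $\mu=c\nu_0+(1-c)\mu'$ with $\mu'\in\cP_f$. Therefore
$R(\mu)\ge cR(\nu_0)>0$, and $\mu\notin\cO_f$ by \eqref{eqR}. We conclude that
\[
Z(\nu_0,\varphi)\subset I_f\cap\Gamma_f ,
\]
and the set on the left has full entropy by Theorem \ref{thmB}. \qed

\begin{Rem}[Equilibrium states]
Let $f$ be a continuous map of a compact manifold, with finite entropy and the
$g$-almost product property. Suppose that every physical-like measure, but not
every invariant measure, is an equilibrium state of a continuous potential
$\phi$. The argument just given, from \eqref{eqR} on, applies to
\[
R(\mu):=\sup_{\rho\in\cP_f}\Big(h_\rho(f)-\int\phi\,d\rho\Big)
-\Big(h_\mu(f)-\int\phi\,d\mu\Big).
\]
So $I_f\cap\Gamma_f$ has full entropy in this case too. This is the $C^0$
counterpart of the theorem, \cite[Theorem B, c1)]{CTV}. The other parts of
\cite[Theorem B]{CTV} concern different sets and are not treated here.
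\end{Rem}

\begin{Rem}[Average shadowing]
The $g$-almost product property was used only to obtain \eqref{eqTrace}. The
sequence $(z_j)$ satisfies $z_{j+1}=f(z_j)$ outside a set of times of density
zero. So \eqref{eqTrace}, with $\ell_k=2^k$, also follows directly from the
\emph{asymptotic average shadowing property}, which says that whenever
$\sum_{j<n}d(fz_j,z_{j+1})=o(n)$, some $y$ satisfies \eqref{eqTrace}. Both
theorems thus hold with this property in place of the $g$-almost product
property. If $I_f^\varphi\ne\emptyset$, then $\varphi$ has different integrals
for two invariant measures, hence for two ergodic ones. Consequently, under
asymptotic average shadowing, $I_f^\varphi$ is either empty or of full
entropy. This settles a question recorded as open in the introduction of
\cite{GPS}.
\end{Rem}

\end{document}
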